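# Sharp bounds for the number of integers with a smooth totient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Phi(x,y)$ count the $n\le x$ for which $\varphi(n)$ has no prime factor exceeding $y$, and put $u=\log x/\log y$. Banks, Friedlander, Pomerance and Shparlinski bounded $\Phi(x,y)$ from above for $y\ge(\log\log x)^{1+\varepsilon}$, and suggested that their bound may be an equality. We sharpen the bound throughout their range and give a bound for all smaller $y\ge2$. Using a Type II estimate from a recent preprint of OpenAI, we also prove the suggested equality, in a more precise form, in an explicit range of unbounded $u$. For this we prove Dickman's law for shifted primes uniformly in a growing range of the smoothness parameter.

## 1. Introduction

Write $P(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, with $P(1)=1$ and $P^-(1)=\infty$. The letters $p,\ell$ denote primes, $\log_k$ is the $k$-fold iterated logarithm, $\gamma$ is Euler's constant, and $\rho$ is Dickman's function. For $x\ge y\ge2$ put $u=\log x/\log y$ and
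$$\Phi(x,y)=\#\{n\le x:P(\varphi(n))\le y\},$$
$$\Psi(x,y)=\#\{n\le x:P(n)\le y\},\qquad \pi(x,y)=\#\{p\le x:P(p-1)\le y\}.$$

### Previous results

Banks, Friedlander, Pomerance and Shparlinski [1] proved that, for $y\ge(\log_2x)^{1+\varepsilon}$ and $u\to\infty$,
$$\Phi(x,y)\le x\exp\bigl(-u(\log_2u+\log_3u+o(1))\bigr).\tag{1.1}$$
To my knowledge this is still the best uniform bound. They deduce that $\Phi(x,\log_2x)=x^{o(1)}$. They also suggest that (1.1) may be an equality, noting that this depends on the distribution of smooth shifted primes.

Assuming a weak Elliott–Halberstam conjecture, Lamzouri [7] proved that $\Phi(x,y)\sim\sigma(u)x$ for bounded $u$, where
$$\sigma(u)=\exp\bigl(-u(\log_2u+\log_3u+o(1))\bigr).$$
The conjecture is needed only to obtain
$$\pi(X,X^{1/v})\sim\rho(v)\pi(X)\tag{1.2}$$
for fixed $v$. In September 2026, OpenAI [9], building on [8], proved (1.2) for every fixed $v$. Together these results give equality in (1.1) when $u\to\infty$ sufficiently slowly, with no explicit range. For growing $v$, upper bounds for $\pi(X,X^{1/v})$ are known (see [10]), but I know of no proof of (1.2) in an explicit unbounded range.

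### New results

For $u>e^\gamma$ define $\xi=\xi(u)>0$ by
$$I(\xi)=\log u-\gamma,\qquad\text{where}\quad I(t)=\int_0^t\frac{e^r-1}{r}\,dr .$$
Since $I(t)=t^{-1}e^t\bigl(1+t^{-1}+O(t^{-2})\bigr)$, we have $\xi-\log\xi+1/\xi+O(\xi^{-2})=\log_2u$. Hence
$$\xi(u)=\log_2u+\log_3u+\frac{\log_3u-1}{\log_2u}+O\left(\frac{(\log_3u)^2}{(\log_2u)^2}\right).\tag{1.3}$$
This expansion can be continued to any order.

**Theorem 1.** *Fix $\varepsilon>0$. If $y\ge(\log_2x)^{1+\varepsilon}$ and $u\ge u_0(\varepsilon)$, then*
$$\Phi(x,y)\le x\exp\left(-u\,\xi(u)+ue^{-\sqrt{\log y}}+O_\varepsilon\Bigl(\frac u{\log u}\Bigr)\right).$$

Here $y\ge\log u$, so the last two terms are $O(u/(\log_2u)^N)$ for every fixed $N$. Thus, in the whole range of (1.1), the unspecified $o(1)$ is replaced by a complete asymptotic expansion. In particular, $\Phi(x,y)\le x(\log u\log_2u)^{-u}$ for large $u$.

The next theorem covers every $y$ below the range of (1.1).

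**Theorem 2.** *There is a bounded function $\epsilon(y)$, tending to $0$ as $y\to\infty$, such that for large $x$ and $2\le y\le(\log_2x)^2$,*
$$\log\Phi(x,y)\le(1+\epsilon(y))\,u\,\log\frac1{1-(\log x)^{-1/(\pi(y)+1)}}.$$

For example, since $y/\pi(y)=\log y-1+o(1)$, we get
$$\Phi(x,\log_2x)\le\exp\left((e+o(1))\frac{\log x}{\log_2x\,\log_3x}\right).$$

We also obtain matching lower bounds.

**Theorem 3.** *Fix $A,\varepsilon>0$ and let $u\to\infty$.*

*(a) Uniformly for $u\le\exp(A\log_2x/\log_3x)$,*
$$\Phi(x,y)=x\exp\left(-u\,\xi(u)+(1+o(1))\frac u{\log u}\right).$$
*In particular, (1.1) is an equality in this range.*

*(b) Uniformly for $y\ge\exp((\log x)^\varepsilon)$,*
$$\Phi(x,y)=x\exp\bigl(-(1+o(1))\,u\log_2u\bigr).$$

Part (a) shows that the term $O(u/\log u)$ in Theorem 1 is best possible. Theorem 3 rests on the following uniform form of (1.2).

**Theorem 4.** *There is an absolute constant $v_0$ such that, for every fixed $A>0$,*
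$$\pi(X,X^{1/v})\sim\rho(v)\pi(X)\qquad(X\to\infty)$$
*uniformly for $v_0\le v\le A\log_2X/\log_3X$.*

**Inputs and scope.** Theorems 1 and 2 use only published results. Theorems 3 and 4 also use one theorem from the preprint [9], which is stated as Theorem E in §5 and is not reproved here. I do not prove equality in (1.1) outside the range of Theorem 3(a).

**Credit for methods.** The upper bounds use Rankin's method, as does part of [1]. The parameter $\xi(u)$ is essentially the saddle point in Lamzouri's study of $\sigma(u)$. The use of equidistribution in progressions to study shifted smooth numbers goes back at least to Fouvry and Tenenbaum [3]. For Theorem 4 we combine the Type II estimate of [9] with Drappeau's level of distribution beyond $1/2$ [2], through Chebyshev's identity. The idea of removing the auxiliary weights by averaging over disjoint families is taken from [9].

## 2. Standard tools

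**(A) Smooth numbers** ([6]; [11, Chapter III.5]). We have $\rho(v)=\exp(-(1+o(1))v\log v)$ as $v\to\infty$, and $\rho'(v)/\rho(v)\ll\log(2v)$ for $v>1$. Also
$$\int_0^\infty\rho(v)e^{tv}\,dv=e^{\gamma+I(t)}.\tag{2.1}$$
For $\exp((\log_2T)^2)\le y\le T$ and $v=\log T/\log y$,
$$\Psi(T,y)=T\rho(v)\left(1+O\Bigl(\frac{\log 2v}{\log y}\Bigr)\right).$$

**(B) Smooth numbers in progressions** (Drappeau [2, Théorème 1], building on [3] and Harper [5]). There are absolute constants $c\ge1$ and $\delta_0>0$ with the following property. If $(\log T)^c\le y\le T^{1/c}$ and $r\le T^{\delta_0}$ is a positive integer, then for every fixed $B>0$,
$$\sum_{\substack{d\le T^{0.59}\\(d,r)=1}}\Biggl|\sum_{\substack{h\le T\\P(h)\le y}}\Bigl(1_{d\mid rh+1}-\frac{1_{(d,h)=1}}{\varphi(d)}\Bigr)\Biggr|\ll_B\Psi(T,y)\bigl((\log T)^{-B}+y^{-\delta_0}\bigr).$$

**(C) The fundamental lemma** ([4, Chapter 6]). Let $Z\ge2$ and $D\ge Z^{10}$. There are $\lambda_d^\pm\in[-1,1]$, supported on squarefree $d\le2D$ with $P(d)\le Z$, such that
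$$\sum_{d\mid N}\lambda_d^-\le1_{P^-(N)>Z}\le\sum_{d\mid N}\lambda_d^+$$
for all $N\ge1$. Moreover, uniformly in $h\ge1$,
$$\sum_{(d,h)=1}\frac{\lambda_d^\pm}{\varphi(d)}=\bigl(1+O(e^{-\log D/\log Z})\bigr)\prod_{\ell\le Z,\ \ell\nmid h}\Bigl(1-\frac1{\ell-1}\Bigr).\tag{2.2}$$

To get this form, take the usual weights for the odd primes up to $Z$, and set $\lambda^\pm_{2d}=-\lambda^\pm_d$ for odd $d$. Both sides of (2.2) then vanish for odd $h$. With $V(Z)=\prod_{\ell\le Z}(1-1/\ell)$, the product in (2.2) equals
$$V(Z)\prod_{\ell\le Z,\ \ell\mid h}\frac{\ell}{\ell-1}\prod_{\ell\le Z,\ \ell\nmid h}\Bigl(1-\frac1{(\ell-1)^2}\Bigr)\le V(Z)\frac h{\varphi(h)}.\tag{2.3}$$

**(D) Rough numbers** ([11, Chapter III.6] and partial summation). Let $\omega$ be Buchstab's function. For fixed $U\ge1$,
$$\lim_{z\to\infty}\sum_{\substack{1<n\le z^U\\P^-(n)>z}}\frac1n=\int_1^U\omega(t)\,dt=(U+1)\omega(U+1)-1.$$
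The limit is unchanged if $z^U$ is replaced by $2z^U$. Also $\omega(t)=e^{-\gamma}+O(e^{-t})$.

Finally, $I'(t)=\int_0^1e^{tr}dr$ gives $0\le I''\le I'$. Writing $M=I'(\xi)$, we therefore have
$$I'(t)\le I'(t+r)\le e^rI'(t)\quad(r\ge0),\qquad M\sim\log u,\qquad e^\xi\sim\log u\log_2u.\tag{2.4}$$

## 3. Proof of Theorem 1

Let $\mathcal S=\{p>y:P(p-1)\le y\}$. Let $\mathcal M$ be the set of squarefree products of primes in $\mathcal S$, including $1$. Then $P(\varphi(n))\le y$ exactly when $n$ is a $y$-smooth number times an element of $\mathcal M$. This factorization is unique, so
$$\Phi(x,y)=\sum_{m\in\mathcal M}\Psi(x/m,y).\tag{3.1}$$

For $s>0$ put
$$\zeta(s,y)=\prod_{p\le y}(1-p^{-s})^{-1},\qquad S(s)=\sum_{p\in\mathcal S}p^{-s},\qquad C(s)=\sup_{T>0}\frac{\Psi(T,y)}{T^s}.$$
From (3.1),
$$\Phi(x,y)\le x^sC(s)e^{S(s)}.\tag{3.2}$$
Rankin's bound and the inequality $p^{-s}\le(p-1)^{-s}$ give
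$$C(s)\le\zeta(s,y),\qquad S(s)\le\zeta(s,y).\tag{3.3}$$
We write $s_t=1-t/\log y$, so that $x^{s_t}=xe^{-ut}$. In the next three lemmas, $y$ is sufficiently large.

**Lemma 5.** *For $1/2\le s\le1$ we have $C(s)\ll y^{1-s}\zeta(s,y)/\log y$.*

*Proof.* For $T\le y$, use $\Psi(T,y)\le T^sy^{1-s}$ and $\zeta(s,y)\gg\log y$.

For $T>y$, sum the identity $\log T=\log(T/n)+\sum_{p^j\mid n}\log p$ over the $y$-smooth $n\le T$. We have $\log(T/n)\ll(T/n)^s$, and for $Y\ge1$,
$$\sum_{p\le y,\ p^j\le Y}\log p\ll\min(Y,y)+\sqrt Y\ll Y^sy^{1-s}.$$
Hence $\Psi(T,y)\log T\ll T^sy^{1-s}\zeta(s,y)$. ∎

**Lemma 6.** *Fix $\varepsilon>0$. If $\varepsilon\le s_t\le1$, then*
$$\log\zeta(s_t,y)=\log_2y+I(t)+O_\varepsilon\bigl(1+e^{t-2\sqrt{\log y}}\bigr).$$

*Proof.* The Vinogradov–Korobov prime number theorem gives $\sum_{p\le T}\log p=T+O(Te^{-4\sqrt{\log T}})$. For $\varepsilon\le s\le1$ we also have $(p^s-1)^{-1}=p^{-s}+O_\varepsilon(p^{-s-\varepsilon})$. Partial summation yields
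$$\sum_{p\le y}\frac{\log p}{p^s-1}=\int_1^y\frac{dT}{T^s}+O_\varepsilon\Bigl(1+y^{1-s}e^{-4\sqrt{\log y}}+\int_0^{\log y}e^{(1-s)r-4\sqrt r}\,dr\Bigr).$$
The function $(1-s)r-2\sqrt r$ is convex, so its maximum on $[0,\log y]$ is at an endpoint. The error is therefore $O_\varepsilon(1+y^{1-s}e^{-2\sqrt{\log y}})$.

The left side is $-\frac{d}{ds}\log\zeta(s,y)$. Integrate over $s_t\le s\le1$ and use $\zeta(1,y)\asymp\log y$. ∎

**Lemma 7.** *There is an absolute constant $s^*\in[3/4,1)$ such that, for $s^*\le s\le1$,*
$$\sum_{p\in\mathcal S}\frac{\log p}{p^s}\ll\zeta(s,y).$$

*Proof.* Let $\kappa=\min(1/c,\delta_0)$, and put
$$\vartheta(T)=\sum_{p\in\mathcal S,\ p\le T}\log p,\qquad \Psi^*(T)=\sum_{h\le T,\ P(h)\le y}\frac h{\varphi(h)}.$$
We claim that for all $T\ge1$,
$$\vartheta(T)\ll\Psi^*(T)+T^{1-\kappa/3}.\tag{3.4}$$

If $T\le y^c$, then $\vartheta(T)\ll T\ll\Psi(T,y)$.

If $y^c<T\le\exp(y^\kappa)$, apply (C) with $Z=T^{1/20}$ and $D=T^{1/2}$ to the numbers $h+1$, where $h\le T$ is $y$-smooth. By (B) with $r=1$, the remainders total $O(\Psi(T,y)/\log T)$. By (2.3), the main term is $O(\Psi^*(T)/\log T)$. Thus $\vartheta(T)\ll\Psi^*(T)+T^{1/20}$.

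If $T>\exp(y^\kappa)$, then $\log\zeta(1-\kappa/2,y)\ll y^{\kappa/2}\le\sqrt{\log T}$. Rankin's bound gives $\vartheta(T)\le\Psi(T,y)\log T\ll T^{1-\kappa/3}$. This proves (3.4).

Take $s^*=1-\kappa/4$ and integrate (3.4) against $sT^{-s-1}dT$. This gives
$$\sum_{p\in\mathcal S}\frac{\log p}{p^s}\ll1+\sum_{P(h)\le y}\frac1{h^s}\sum_{d\mid h}\frac{\mu^2(d)}{\varphi(d)}\le1+\zeta(s,y)\sum_{d\ge1}\frac1{d^s\varphi(d)}\ll\zeta(s,y).\qquad∎$$

*Proof of Theorem 1.* Put $\Delta=e^{-\sqrt{\log y}}$, $t_0=\xi-\Delta$ and $s=s_{t_0}$. Since $y\ge(\log u)^{1+\varepsilon}$ and $\xi\sim\log_2u$, we have $s\gg_\varepsilon1$. Also $\Delta\log_2u\to0$ as $u\to\infty$. By (2.4),
$$I(t_0)\le\log u-\tfrac12\Delta\log u,\qquad e^{\xi-2\sqrt{\log y}}=o(\Delta\log u).$$
Lemma 6 therefore gives
$$\zeta(s_t,y)\ll_\varepsilon u^{1-\Delta/3}\,e^{I(t)-I(t_0)}\log y\qquad(0\le t\le t_0).\tag{3.5}$$
Since $x^s=x\exp(-u\xi+u\Delta)$, it suffices by (3.2) to show that $\log C(s)+S(s)\ll_\varepsilon u/\log u$.

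*Case 1: $s<s^*$.* Then $\log y\ll\log_2u$, so $\Delta\ge(\log u)^{-1/2}$ for large $u$. By (3.5), $\zeta(s,y)\ll_\varepsilon u/\log u$. Now apply (3.3).

*Case 2: $s\ge s^*$.* Lemma 5 and (3.5) give $C(s)\ll_\varepsilon ue^\xi$, which is acceptable. Lemma 7 gives $S(1)\ll\zeta(1,y)/\log y\ll1$. It also bounds $-S'$ on $[s,1]$, so
$$S(s)\ll1+\frac1{\log y}\int_0^{t_0}\zeta(s_t,y)\,dt\ll_\varepsilon1+u\int_0^{t_0}e^{I(t)-I(t_0)}\,dt.$$
By (2.4), $I'(t)\ge\frac13\log u$ on $[t_0-1,t_0]$ for large $u$. The last integral is thus at most $3/\log u+t_0u^{-1/3}\ll1/\log u$. ∎

## 4. Proof of Theorem 2

For $t>0$ let
$$E(t)=-\log(1-e^{-t})=\sum_{j\ge1}\frac{e^{-jt}}j.$$
This function is decreasing, and $E(E(t))=t$. Put
$$k=\pi(y),\qquad\lambda=\frac{\log_2x}{k+1},\qquad w=E(\lambda),\qquad\theta_p=\frac{\log p}{\log y}.$$
We must show that $\log\Phi(x,y)\le(1+\epsilon(y))uw$.

Fix $0<\eta\le1/2$ and take $s=(1+\eta)w/\log y$. By (3.2) and (3.3),
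$$\log\Phi(x,y)\le(1+\eta)uw+2\zeta(s,y).$$
Since $\eta$ is arbitrary, it suffices to prove that $\zeta(s,y)\ll uw$ for bounded $y$, and that $\zeta(s,y)=o(uw)$ as $y\to\infty$, uniformly in $x$. Note that
$$uw\ge ue^{-\lambda}=e^{k\lambda}/\log y.\tag{4.1}$$

By concavity, $1-e^{-\theta t}\ge\theta(1-e^{-t})$ for $0<\theta\le1$. Also
$$\sum_{p\le y}\log\frac1{\theta_p}=\int_2^y\frac{\pi(t)}{t\log t}\,dt\ll\frac k{\log y}.$$
Hence
$$\log\zeta(s,y)=\sum_{p\le y}E\bigl((1+\eta)w\theta_p\bigr)\le kE\bigl((1+\eta)w\bigr)+O(k/\log y).\tag{4.2}$$
For bounded $y$ this is at most $k\lambda+O(1)$, which suffices by (4.1). Now let $y\to\infty$.

*Case 1: $w\le1$.* Here
$$\lambda-E((1+\eta)w)=\int_w^{(1+\eta)w}\frac{dt}{e^t-1}\ge\frac{\eta w}{e^{3w/2}-1}\ge\frac\eta4.$$
By (4.2) and (4.1), $\zeta(s,y)\le e^{k\lambda-\eta k/5}=o(uw)$.

*Case 2: $w>1$.* Here $e^{-w}\le\lambda\le2e^{-w}$. The hypothesis $y\le(\log_2x)^2$ gives $\lambda\ge y^{-1/2}$. So $s'=w/\log y$ satisfies $1/\log y\le s'\le2/3$ for large $y$.

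If $p>y^{1-\eta/3}$, then $(1+\eta)w\theta_p\ge w+\eta/2$. Since $E(w+t)\le e^{-t}E(w)$ for $t\ge0$, these primes contribute at most $e^{-\eta/2}k\lambda$ to $\log\zeta(s,y)$. The remaining primes contribute at most
$$\sum_{p\le y^{1-\eta/3}}\frac{p^{-s'}}{1-2^{-s'}}\ll y^{(1-\eta/3)(1-s')}\log y\le y^{1-\eta/9}e^{-w}\log y=o(k\lambda).$$
Thus $\zeta(s,y)\le(\log x)^{e^{-\eta/2}+o(1)}$. This is $o(uw)$, because $uw\ge\log x/(2\log_3x)$. ∎

## 5. Smooth shifted primes: proof of Theorem 4

### 5.1. The Type II estimate

Put $L=\log X$ and $W=\exp(L^{0.24})$. For fixed $a\in(0.1,0.2)$ define the *band*
$$\mathcal P_a=\{p:\exp(L^a)\le p\le\exp(2L^a)\},\qquad V_a=\sum_{p\in\mathcal P_a}\frac1p=\log2+o(1).$$
Bands with distinct exponents are disjoint for large $X$. Let $\omega_a(h)$ be the number of primes in $\mathcal P_a$ dividing $h$. For a finite set $\mathbf a$ of exponents put
$$\mathcal W_{\mathbf a}(h)=\prod_{a\in\mathbf a}\frac{2^{1-\omega_a(h)}\,\omega_a(h)}{V_a}.$$
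Finally, let
$$\alpha_m=1_{m\text{ prime}}-\frac{1_{P^-(m)>W}}{V(W)\log m}.$$

The following is the "one-sided marked Type II estimate" of [9, §3], with damping parameter $q=1/2$ and no Archimedean twist.

**Theorem E (OpenAI).** *Fix $\delta,D>0$. There is $K=K(\delta,D)$ such that the following holds for every fixed $K$-element set $\mathbf a\subset(0.1,0.2)$. Suppose that:*

- *$H_1,H_2\ge X^\delta$ and $H_1H_2=X$;*
- *$\mathcal J\subset[H_1,2H_1]$ is an interval;*
- *$|\beta_n|\le1$, and $\beta$ is supported on the $n\in[H_2,2H_2]$ with $P^-(n)>W$;*
- *$|F|\le1$, and $F(ph)=F(h)$ for all $h$ and all $p\in\bigcup_{a\in\mathbf a}\mathcal P_a$.*

*Then, for large $X$,*
$$\sum_{m\in\mathcal J}\sum_n\alpha_m\beta_nF(mn-1)\mathcal W_{\mathbf a}(mn-1)\ll_{\delta,D,\mathbf a}XL^{-D}.$$

We shall prove that, for fixed $A$, and uniformly for $y=X^{1/v}$ with $2c\le v\le A\log_2X/\log_3X$,
$$\sum_{\substack{X<p\le2X\\P(p-1)\le y}}\log p\sim G,\qquad\text{where } G=\rho(v)X.\tag{5.1}$$
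Throughout this section, $o(1)$ refers to $X\to\infty$, uniformly in this range of $v$, with all other parameters fixed. For large $X$, by (A),
$$G\ge XL^{-A-1},\qquad y\ge\exp(L^{0.9}).$$
In particular, all band primes are below $y$, so $F(h)=1_{P(h)\le y}$ is allowed in Theorem E. Put
$$\mathcal H=\{h:X<h+1\le2X,\ P(h)\le y\}.$$

### 5.2. Type I estimates with weights

Fix finitely many bands, and let $Q$ be the product of their primes. A *weight* is a function $w\ge0$, bounded independently of $X$, such that $w(h)$ depends only on $(h,Q)$. Its mean $\overline w$ is its expected value at a random divisor of $Q$ that contains each $p\mid Q$ independently with probability $1/p$. Define
$$\mathcal E(d)=\sum_{h\in\mathcal H}w(h)\Bigl(1_{d\mid h+1}-\frac{1_{(d,h)=1}}{\varphi(d)}\Bigr),\qquad
\mathfrak S(h)=\prod_{\ell\mid h}\frac\ell{\ell-1}\prod_{\ell\nmid h}\Bigl(1-\frac1{(\ell-1)^2}\Bigr).$$

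**Lemma 8.** *For every weight $w$ and fixed $B>0$,*
$$\sum_{d\le X^{0.58}}|\mathcal E(d)|\ll XL^{-B},\qquad\sum_{h\in\mathcal H}w(h)\mathfrak S(h)=(\overline w+o(1))G.$$

*Proof.* By Möbius inversion, $w(h)=\sum_{r\mid h}g(r)$, where $g$ is supported on the divisors of $Q$ and $g(r)\ll\tau(r)$. Here $\tau$ is the divisor function. We have $\overline w=\sum_rg(r)/r$. With $\theta=L^{-0.2}$,
$$\sum_r|g(r)|r^{\theta-1}\ll\prod_{p\mid Q}(1+2e^2/p)\ll1.$$
So $\sum_r|g(r)|/r\ll1$, and for $R=\exp(\sqrt L)$,
$$\sum_{r>R}|g(r)|/r\ll\exp(-L^{0.3}).$$

Write $w=w'+w''$, where $w'(h)=\sum_{r\mid h,\,r\le R}g(r)$. Then $\sum_{h\le2X}|w''(h)|\ll X\exp(-L^{0.3})$ and $w''(h)\ll\tau(h)^2$. The Cauchy–Schwarz inequality and the standard bounds for moments of $\tau$ give
$$\sum_{h\le2X}|w''(h)|\bigl(\tau(h+1)+L\bigr)\ll XL^{O(1)}\exp(-\tfrac12L^{0.3}).\tag{5.2}$$

Consider the first assertion. By (5.2), the contribution of $w''$ is negligible. In the contribution of $w'$, fix $r\le R$ and write $h=rh'$. Moduli with $(d,r)>1$ contribute zero. For the other moduli apply (B) with $T=(2X-1)/r$ and $T=(X-1)/r$. Its hypotheses hold because $T=X^{1+o(1)}$ and $v\ge2c$. The result is $O(XL^{-B}/r)$. Summing against $|g(r)|$ proves the first assertion.

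For the second, let $C_2=\prod_{\ell>2}(1-(\ell-1)^{-2})$. Then $\mathfrak S(h)=\sum_{j\mid h}\mathfrak s(j)$, where
$$\mathfrak s(j)=2C_2\,1_{2\mid j}\,\mu^2(j)\prod_{\ell\mid j,\ \ell>2}\frac1{\ell-2}.$$
We have $0\le\mathfrak s(j)\ll j^{-1/2}$ and
$$\sum_j\frac{\mathfrak s(j)}j=C_2\prod_{\ell>2}\Bigl(1+\frac1{\ell(\ell-2)}\Bigr)=1.$$
Discarding the terms $j>L^{2A+4}$ costs $O(XL^{-A-2})=o(G)$. By (5.2) and $\mathfrak S(h)\ll L$, we may then replace $w$ by $w'$.

The remaining $r$ and $j$ are coprime and $y$-smooth, and $\log(rj)\ll\sqrt L$. By (A), uniformly in $r$ and $j$,
$$\#\{h\in\mathcal H:rj\mid h\}=\Psi\Bigl(\frac{2X-1}{rj},y\Bigr)-\Psi\Bigl(\frac{X-1}{rj},y\Bigr)=(1+o(1))\frac G{rj}.$$
Multiply by $g(r)\mathfrak s(j)$ and sum. ∎

Fix $0<\delta\le1/200$ and put $z=X^\delta$.

**Lemma 9.** *Let $w$ be a weight and $Z\in\{W,z\}$. Let $0\le b_k\le L$ be supported on the $k\le2\sqrt X$ with $P^-(k)>z$. Then*
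$$\sum_kb_k\sum_{\substack{h\in\mathcal H,\ k\mid h+1\\P^-(h+1)>Z}}w(h)=\Bigl(\overline w\bigl(1+O(e^{-L/(20\log Z)})\bigr)+o(1)\Bigr)\,G\,V(Z)\sum_k\frac{b_k}k+O(GL^{-2}).$$
*The first implied constant is absolute.*

*Proof.* Insert the upper and lower sieves of (C), with $D=X^{1/20}$. The resulting moduli $kd$ are at most $X^{0.58}$. Each of them determines $k$ and $d$, since $P(d)\le z<P^-(k)$. By Lemma 8, the remainders total $O(GL^{-2})$. The main terms are
$$\sum_{h\in\mathcal H}w(h)\sum_{(k,h)=1}\frac{b_k}{\varphi(k)}\sum_{(d,h)=1}\frac{\lambda^\pm_d}{\varphi(d)}.$$
Each $h$ has $O(L)$ prime factors, and $Z\ge W$. So by (2.2) and (2.3), the sum over $d$ is
$$\bigl(1+O(e^{-L/(20\log Z)})+o(1)\bigr)V(Z)\mathfrak S(h).$$
Since $P^-(k)>z$, the sum over $k$ is $\sum_kb_k/k+O(L^3/z)$. The second assertion of Lemma 8 completes the proof. ∎

### 5.3. Detecting primes

Let $K=K(\delta/2,\,2A+8)$ be given by Theorem E. Fix $J\ge1$ and disjoint $K$-element sets $\mathbf a_1,\dots,\mathbf a_J\subset(0.1,0.2)$, and use their bands to define $Q$.

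For large $X$ we have $1/2\le V_a\le1$. Hence $0\le\mathcal W_{\mathbf a_j}\le2^K$, and
$$\overline{\mathcal W_{\mathbf a_j}}=\prod_{a\in\mathbf a_j}\Biggl(\frac1{V_a}\sum_{p\in\mathcal P_a}\frac1p\prod_{\ell\in\mathcal P_a\setminus\{p\}}\Bigl(1-\frac1{2\ell}\Bigr)\Biggr)\ge2^{-K}.$$
Take the weight
$$w=\frac1J\sum_{j=1}^J\frac{\mathcal W_{\mathbf a_j}}{\overline{\mathcal W_{\mathbf a_j}}}.$$
In the random model the $J$ summands are independent, have mean $1$, and lie in $[0,4^K]$. Thus $w$ has variance at most $4^K/J$, and
$$\overline w=1,\qquad\overline{|w-1|}\le2^KJ^{-1/2}.\tag{5.3}$$

Put $f(N)=w(N-1)1_{N-1\in\mathcal H}$. For squarefree $N$ we have $\log N=\sum_{p\mid N}\log p$. Only $O(X/z)$ integers $N\le2X$ with $P^-(N)>z$ are not squarefree. Therefore
$$\sum_pf(p)\log p=T_0-T_1-T_2+o(G),\tag{5.4}$$
where
$$T_0=\sum_{P^-(N)>z}f(N)\log N,\qquad T_1=\sum_{z<p\le\sqrt X}\log p\sum_{\substack{p\mid N\\P^-(N)>z}}f(N),$$
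$$T_2=\sum_{p>\sqrt X}\ \sum_{\substack{n>1\\P^-(n)>z}}f(pn)\log p.$$

Put $U=1/(2\delta)$ and $\eta=\delta^{-1}e^{-1/(20\delta)}$. Below, the constants in $O(\eta)$ are absolute. Mertens' theorems give $V(z)\sim e^{-\gamma}/(\delta L)$ and $\sum_{z<p\le\sqrt X}(\log p)/p\sim(\frac12-\delta)L$. So Lemma 9 with $Z=z$ gives
$$\frac{T_0}G=2Ue^{-\gamma}+O(\eta)+o(1),\qquad\frac{T_1}G=(U-1)e^{-\gamma}+O(\eta)+o(1).\tag{5.5}$$

We compare $T_2$ with
$$T_2'=\frac1{V(W)}\sum_{\substack{m>\sqrt X\\P^-(m)>W}}\ \sum_{\substack{n>1\\P^-(n)>z}}f(mn).$$
With $F(h)=1_{P(h)\le y}$,
$$T_2-T_2'=\sum_{\sqrt X<m\le2X/z}\alpha_m\log m\sum_{\substack{X/m<n\le2X/m\\P^-(n)>z}}F(mn-1)w(mn-1).$$

Let $\Delta=L^{-A-4}$. Partition the range of $m$ into $O(L/\Delta)$ intervals $(H,H']$ with $H'\le(1+\Delta)H$. On each interval, replace $\log m$ by $\log H$, and replace the range of $n$ by $X/H<n\le2X/H$. Since $\alpha_m\ll1$ and $X/H\ge z/2$, this costs $O(\Delta^2XL)$ per interval. The total cost is $O(XL^{-A-2})$.

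Theorem E applies to each resulting sum and each $\mathcal W_{\mathbf a_j}$. Indeed, $H_1=H$ and $H_2=X/H$ both exceed $X^{\delta/2}$, and $z>W$. The total of these sums is
$$\ll(L/\Delta)\cdot L\cdot XL^{-2A-8}=XL^{-A-2}.$$
Hence $T_2=T_2'+o(G)$.

In $T_2'$, the condition $m>\sqrt X$ is automatic when $n\le\sqrt X$, and it forces $n\le2\sqrt X$. So $T_2'$ lies between the two sums
$$\frac1{V(W)}\sum_{\substack{1<n\le i\sqrt X\\P^-(n)>z}}\ \sum_{\substack{n\mid N\\P^-(N)>W}}f(N)\qquad(i=1,2).$$
Lemma 9 with $Z=W$, followed by (D), evaluates both. We obtain
$$\frac{T_2}G=(U+1)e^{-\gamma}-1+O(\eta)+o(1).\tag{5.6}$$

When (5.5) and (5.6) are inserted in (5.4), the multiples of $e^{-\gamma}$ cancel. This leaves
$$\sum_{p-1\in\mathcal H}w(p-1)\log p=(1+O(\eta)+o(1))G.\tag{5.7}$$

### 5.4. Removing the weight

The function $|w-1|$ is also a weight. Apply Lemma 9 to it, with $Z=z$ and $b_k=1_{k=1}$. By (5.3),
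$$\sum_{p-1\in\mathcal H}|w(p-1)-1|\log p\le\bigl(O(\delta^{-1}2^KJ^{-1/2})+o(1)\bigr)G,$$
with an absolute implied constant. Together with (5.7), this gives
$$\frac1G\sum_{p-1\in\mathcal H}\log p=1+O\bigl(\eta+\delta^{-1}2^KJ^{-1/2}\bigr)+o(1).$$
The integer $K$ depends only on $A$ and $\delta$. So the $O$-term can be made arbitrarily small by choosing first $\delta$ and then $J$. This proves (5.1).

Finally take $v_0=3c$. Apply (5.1), with $2A$ in place of $A$, at each $X/2^j$ with $2\le2^j\le L^{A+3}$, keeping $y$ fixed. This changes $v$ by $O(v\log L/L)$, and hence changes $\rho(v)$ by a factor $1+o(1)$. The primes not covered number $O(XL^{-A-3})=o(G/L)$. Summing over $j$ gives $\pi(X,y)\sim\rho(v)X/L$, which is Theorem 4. ∎

## 6. Proof of Theorem 3

Throughout this section, $y\ge\exp((\log x)^\varepsilon)$ and $u\to\infty$. This covers part (a), where $\log y=(\log x)^{1-o(1)}$ and we may take $\varepsilon=1/2$. Put
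$$Z(t;a,b)=\sum_{\substack{p\in\mathcal S\\y^a<p\le y^b}}p^{-s_t}.$$

**Lemma 10.** *Fix $A'>0$. Uniformly for $0\le t\le\sqrt{\log y}$, $a\ge v_0$ and $a+1\le b\le A'\log_2y/\log_3y$,*
$$Z(t;a,b)\sim\int_a^b\rho(v)e^{tv}\,\frac{dv}v.$$

*Proof.* Let $g(v)=\rho(v)e^{tv}/v$. For $T=y^v$ with $a\le v\le b$, Theorem 4 gives $\pi(T,y)T^{-s_t}\sim g(v)/\log y$ uniformly. By partial summation,
$$Z(t;a,b)=(1+o(1))\int_a^bg(v)\,dv+O\Bigl(\frac{g(a)+g(b)}{\log y}\Bigr).$$
By (A), $g'/g\ll\sqrt{\log y}$ on $[a,b]$. Hence $g(a)+g(b)\ll\sqrt{\log y}\int_a^bg$, and the error term is negligible. ∎

**Lemma 11.** *Suppose that $1/2\le s_t\le1$, $1\le a<b\le2\log u$ and $Z=Z(t;a,b)\ge1$. Then there is an integer $k$ with $(1-o(1))u/b\le k\le u/a$ and*
$$\Phi(x,y)\ge x\exp(-ut-2u^{3/4})\,\frac{Z^k}{k!}.$$

*Proof.* Write $s=s_t$. Choose primes $p_1,p_2,\dots$ independently from $\mathcal S\cap(y^a,y^b]$, taking $p$ with probability $p^{-s}/Z$. Let $\nu\in[a,b]$ be the mean of $\log p_1/\log y$. Put
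$$k=\lfloor(u-u^{2/3})/\nu\rfloor,\qquad m=p_1\cdots p_k.$$

The variance of $\log m/\log y$ is at most $kb^2\ll u\log^2u$. By Chebyshev's inequality, with probability $1-o(1)$,
$$1\le x/m\le y^{3u^{2/3}}.\tag{6.1}$$
The probability that two of $p_1,\dots,p_k$ coincide is at most $k^2y^{-1/2}=o(1)$. Consequently,
$$\sum_{\substack{m\in\mathcal M\\ m\text{ satisfies (6.1)}}}m^{-s}\ge\frac{Z^k}{2\,k!}.$$
For these $m$, (A) gives
$$\Psi(x/m,y)\ge\tfrac12\rho(3u^{2/3})\,\frac xm\ge e^{-u^{3/4}}\Bigl(\frac xm\Bigr)^s.$$
(The first inequality is trivial when $x/m\le y$.) Now apply (3.1). ∎

*Proof of Theorem 3(a).* Here $\log u\ll_A\log_2y/\log_3y$. Recall that $M=I'(\xi)\sim\log u$. So Lemma 10 is available with $t=\xi$ and $b\le2M$.

By (2.1), $\rho(v)e^{\xi v}/u$ is the density of a random variable $\mathbf v\ge0$ satisfying
$$\log\mathbb E\,e^{r\mathbf v}=I(\xi+r)-I(\xi).$$
Its mean is $M$, and its variance is $I''(\xi)\le M$. By Chebyshev's inequality, Markov's inequality and (2.4),
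$$\Pr(|\mathbf v-M|>M^{2/3})\le M^{-1/3},\qquad\Pr(\mathbf v\le M/2)\le e^{M/2+I(\xi-1)-I(\xi)}\le e^{-M/8}.$$
It follows that
$$\int_1^\infty\rho(v)e^{\xi v}\frac{dv}v\ \sim\ \int_{M-M^{2/3}}^{M+M^{2/3}}\rho(v)e^{\xi v}\frac{dv}v\ \sim\ \frac u{\log u}.\tag{6.2}$$

*Lower bound.* Apply Lemma 11 with $t=\xi$, $a=M-M^{2/3}$ and $b=M+M^{2/3}$. By Lemma 10 and (6.2), $Z\sim u/\log u$. Also $k\sim u/\log u$. Stirling's formula gives $\log(Z^k/k!)\sim u/\log u$, as required.

*Upper bound.* Use (3.2) with $s=s_\xi$. Lemmas 5 and 6 give $\log C(s)\ll\log u$. Split $S(s)$ into three ranges.

- The primes $y<p\le y^{v_0}$ contribute $O(e^{v_0\xi})=u^{o(1)}$, by Mertens' theorem.
- The primes $y^{v_0}<p\le y^{2M}$ contribute $(1+o(1))u/\log u$, by Lemma 10 and (6.2).
- By Lemmas 7 and 6 and (2.4), the primes $p>y^{2M}$ contribute at most
$$\frac{e^{-M}}{\log y}\sum_{p\in\mathcal S}\frac{\log p}{p^{s_{\xi+1/2}}}\ll e^{-M+I(\xi+1/2)}\le u\,e^{(\sqrt e-2)M}=o\Bigl(\frac u{\log u}\Bigr).$$

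Thus $S(s)\sim u/\log u$, and (3.2) gives the matching upper bound. ∎

*Proof of Theorem 3(b).* The upper bound follows from Theorem 1. For the lower bound, fix $B\ge1$ and take
$$a=\frac{B\log u}{\log_2u},\qquad b=a+1,\qquad t=\Bigl(1+\frac2B\Bigr)\log_2u.$$
Since $\log u\le\log_2x\le\varepsilon^{-1}\log_2y$, we have $b\ll_{B,\varepsilon}\log_2y/\log_3y$. So Lemma 10 applies.

For $a\le v\le b$, (A) gives $\rho(v)=u^{-B+o(1)}$, while $e^{tv}=u^{B+2+o(1)}$. Hence $Z(t;a,b)=u^{2+o(1)}\ge u$. In Lemma 11 we then have $Z\ge k$, so $Z^k/k!\ge1$. Therefore
$$\Phi(x,y)\ge x\exp\bigl(-(1+2/B)\,u\log_2u-2u^{3/4}\bigr).$$
Since $B$ is arbitrary, the proof is complete. ∎
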